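\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BM}{\mathfrak{B}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{A Weyl Law for $\CD(K,N)$ Spaces and Finsler Manifolds}
\author{Claude}
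\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian of a Finsler manifold, or of a metric measure space satisfying the curvature-dimension condition $\CD(K,N)$, is in general nonlinear. We prove that its Krasnoselskii spectrum obeys a Weyl law. On every compact $\CD(K,N)$ space the limit
\[
\lim_{\lambda\to\infty}\lambda^{-N/2}\,\#\{k:\lambda_k<\lambda\}
\]
exists. It is positive exactly when $\HH^N(X)>0$, and it is determined by the distribution of the tangent norms. The same holds on every closed reversible Finsler manifold, with the dimension in place of $N$, and there is a corresponding law for each $p$-energy.
\end{abstract}

\maketitle

\section{Introduction}

Weyl's law says that the Laplace eigenvalues of a closed Riemannian manifold $M^n$ satisfy
\[
\#\{k:\lambda_k<\lambda\}\sim(2\pi)^{-n}\omega_n\operatorname{vol}(M)\,\lambda^{n/2},
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Ambrosio, Honda and Tewodrose \cite{AHT} and Zhang and Zhu \cite{ZZ} extended it to a large class of $\RCD(K,N)$ spaces, including the non-collapsed ones. The $\RCD$ spaces are those $\CD$ spaces of Lott--Villani \cite{LV} and Sturm \cite{St} whose Laplacian is linear, and the proofs use the heat kernel.

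A general $\CD(K,N)$ space has no heat kernel. The Laplacian is already nonlinear on a Finsler manifold, where Shen \cite{Sh} constructed eigenvalues by min-max. Ambrosio, Honda and Portegies \cite{AHP} showed that, on compact $\CD$ spaces, the min-max values defined by the Krasnoselskii genus are eigenvalues and are stable under measured Gromov--Hausdorff convergence. On Finsler manifolds, Krist\'aly, Shen, Yuan and Zhao \cite{KSYZ} proved upper and lower bounds for these values. To our knowledge, it has remained open whether they satisfy a Weyl law, even for smooth Finsler metrics.

We show that they do. Fix $1<p<\infty$. Let $\NN_X(\lambda)$ count the min-max values of the $p$-energy below $\lambda$, defined with either the Krasnoselskii genus or the cohomological index. The spectrum of \cite{AHP} is the case $p=2$ with the genus. In Section \ref{cubes} we attach a constant $w(F)>0$ to each finite-dimensional normed space $F$. It depends on $p$ and on the choice of index.

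\begin{thmA}
Let $(X,d,\m)$ be a compact $\CD(K,N)$ space with $1<N<\infty$ and $\operatorname{supp}\m=X$. Then the limit
\[
W(X)=\lim_{\lambda\to\infty}\lambda^{-N/p}\NN_X(\lambda)
\]
exists and is finite. It is positive if and only if $\HH^N(X)>0$. In that case $N$ is an integer, $X$ has a tangent normed space $T_xX$ at $\HH^N$-almost every point, and the following hold.
\begin{enumerate}
\item[(i)] $W(X)$ depends on $X$ only through the image of $\HH^N$ under $x\mapsto T_xX$.
\item[(ii)] $W(X)\le\int_Xw(T_xX)\,d\HH^N$. Equality always holds for the cohomological index. It holds for the genus if almost all the $T_xX$ are isometric to one another.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $M^n$ be a closed connected manifold with a continuous reversible Finsler metric and a measure with continuous positive density. Then $\lambda^{-n/p}\NN_M(\lambda)$ tends to a positive finite limit. The limit does not depend on the measure, and it satisfies \textup{(i)} and \textup{(ii)} with $n$ in place of $N$.
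\end{thmB}

Both theorems come from Theorem \ref{main}, which needs only doubling, a Poincar\'e inequality, rectifiability, and the volume condition of \cite{AHT}. That theorem also applies to collapsed spaces which satisfy these conditions in a dimension $n<N$. Some condition is needed there, since the usual Weyl law can fail on collapsed $\RCD$ spaces \cite{DHPW}. We do not compute $w$, and we do not know whether equality in (ii) always holds for the genus.

The closest nonlinear results concern smooth spaces. Mazurowski \cite{M} proved a Weyl law for the $p$-Laplacian of a closed Riemannian manifold, using the cohomological index. Bobkov \cite{B} treated the cogenus on Euclidean domains, and pointed out that the superadditivity used in both proofs is not known for the genus. De Rosa and Halavati \cite{DH} proved a Weyl law for the widths of anisotropic area functionals.

Our proof uses two devices of Gromov \cite{G}: subadditivity of the index, and subdivision of cubes. There are two further difficulties. First, the charts of $X$ are defined only on measurable sets, so $X$ cannot be cut into almost flat domains. We replace cutting by a linear map which carries functions from one space to another with almost no loss of energy. Second, without superadditivity the different tangent norms cannot be treated one at a time. We therefore compare $X$, in both directions, with a single disjoint union of normed cubes, and subdivide all of these cubes at once. Superadditivity, in the form of the join inequality of \cite{M}, is used only for the equality in (ii) for the cohomological index.

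\section{Preliminaries: The Min-Max Spectrum}

Let $(X,d)$ be a compact metric space with a finite Borel measure $\m$ of full support. For $u\in\Lip(X)$ put
\[
\lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}.
\]
The Cheeger energy $\Ch_p$ is the lower semicontinuous envelope in $L^p(\m)$ of $\int(\lip u)^p\,d\m$. On a Finsler manifold it equals $\int F^*(du)^p\,d\m$, where $F^*$ is the dual norm.

Let $S$ be a compact subset of a normed space with $S=-S$ and $0\notin S$. Its genus is the least $k$ for which there is an odd continuous map $S\to S^{k-1}$. Its cohomological index \cite{FR} is the least $k$ for which the $k$-th power of the Stiefel--Whitney class of $S\to S/\{\pm1\}$ vanishes in \v Cech cohomology mod $2$. Throughout, $\ind$ denotes one of these two. In both cases (see \cite{PAO}),
\begin{itemize}
\item $\ind S\le\ind S'$ if there is an odd continuous map $S\to S'$;
\item $\ind(S\cup S')\le\ind S+\ind S'$;
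\item $\ind S^{k-1}=k$ and $\ind\emptyset=0$.
\end{itemize}
The min-max values and the counting function are
\[
\lambda_k=\inf_{\ind S\ge k}\ \sup_{u\in S}\Ch_p(u),\qquad\NN_X(\lambda)=\#\{k:\lambda_k<\lambda\},
\]
where $S$ ranges over the compact symmetric subsets of the unit sphere of $L^p(\m)$.

\begin{defn}
A \emph{form} on a real vector space $V$ is a function $q:V\to\R$ which is continuous on finite-dimensional subspaces and satisfies $q(tu)=|t|^pq(u)$. Let $\iota(q)$ be the supremum of $\ind S$ over all compact symmetric sets $S\subset\{q<0\}$ which lie in a finite-dimensional subspace.
\end{defn}

\begin{prop}\label{forms}
Let $q,q_1,q_2$ be forms.
\begin{enumerate}
\item[(i)] If $T$ is linear, then $\iota(q\circ T)\le\iota(q)$.
\item[(ii)] If $\{q<0\}\subset\{q_1<0\}\cup\{q_2<0\}$, then $\iota(q)\le\iota(q_1)+\iota(q_2)$. In particular, $\iota(q_1+q_2)\le\iota(q_1)+\iota(q_2)$.
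\item[(iii)] If $q\ge0$ on a subspace of codimension $k$, then $\iota(q)\le k$. If $q<0$ on the nonzero vectors of a $k$-dimensional subspace, then $\iota(q)\ge k$.
\item[(iv)] For the cohomological index, $\iota(q_1\oplus q_2)=\iota(q_1)+\iota(q_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (iii) follow from monotonicity and the value of $\ind$ on spheres. For (ii), split $S$ into the compact symmetric sets $S\cap\{q_1\le q_2\}$ and $S\cap\{q_2\le q_1\}$. Then $q_1<0$ on the first and $q_2<0$ on the second.

In (iv), the inequality $\le$ follows from (i) and (ii). For the converse, take sets $S_i\subset\{q_i<0\}$ as in the definition. Since $\{q_i<0\}$ is open in each finite-dimensional subspace, we can enlarge them to symmetric polyhedra. The map $(u_1,u_2,t)\mapsto(tu_1,(1-t)u_2)$ is odd and sends the join $S_1*S_2$ into $\{q_1\oplus q_2<0\}$. Finally, $\ind(S_1*S_2)\ge\ind S_1+\ind S_2$ by \cite[Proposition 4.2]{M}.
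\end{proof}

It is convenient to use the length $r=\lambda^{-1/p}$ as the parameter. On $\Lip(X)$ define
\[
q_{X,r}(u)=r^p\int_X(\lip u)^p-\int_X|u|^p,\qquad\|u\|_r^p=r^p\int_X(\lip u)^p+\int_X|u|^p,
\]
and put $I_X(r)=\iota(q_{X,r})$. This is a non-increasing function of $r$.

\begin{lem}\label{count}
We have $\NN_X(r^{-p})=I_X(r)$.
\end{lem}

\begin{proof}
Put $\lambda=r^{-p}$. If $I_X(r)\ge k$, then radial projection to the unit sphere of $L^p$ shows that $\lambda_k<\lambda$.

Conversely, suppose that $\lambda_k<\lambda'<\lambda$, and take $S$ with $\ind S\ge k$ and $\sup_S\Ch_p<\lambda'$. Given $\delta>0$, cover $S$ by finitely many open $L^p$-balls of radius $\delta$ whose centers $f_j$ are Lipschitz and satisfy $\int(\lip f_j)^p<\lambda'$. Put $a_j(u)=(\delta-\|u-f_j\|_{L^p})_+$ and
\[
P(u)=\frac{\sum_j(a_j(u)-a_j(-u))f_j}{\sum_j(a_j(u)+a_j(-u))}.
\]
The map $P$ is odd and continuous on $S$. Each $P(u)$ is a convex combination of functions $\pm f_j$ within distance $\delta$ of $u$. Hence $\|P(u)\|_{L^p}\ge1-\delta$ and $\int(\lip P(u))^p<\lambda'$. For small $\delta$ we get $q_{X,r}<0$ on $P(S)$, so $I_X(r)\ge k$.
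\end{proof}

\section{Preliminaries: Admissible Spaces}

We call $X$ a \emph{PI space} if there are constants $C,\kappa\ge1$ such that, for all balls $B$ of sufficiently small radius $t$ and all $u\in\Lip(X)$,
\[
\m(2B)\le C\m(B),\qquad\int_B|u-u_B|\le Ct\int_{\kappa B}\lip u.
\]
Here $u_B$ is the mean of $u$ on $B$. We need the following consequence of \cite[Theorem 3.2]{HK} and the maximal theorem. After enlarging $C$ and $\kappa$, for each small ball $B$ and each $u\in\Lip(X)$ there is a Borel function $h\ge0$ on $B$ with
\begin{equation}\label{haj}
|u(x)-u(y)|\le d(x,y)(h(x)+h(y))\ \text{ on }B,\qquad\int_Bh^p\le C\int_{\kappa B}(\lip u)^p.
\end{equation}
In particular, with a larger $C$,
\begin{equation}\label{poin}
\int_B|u-u_B|^p\le Ct^p\int_{\kappa B}(\lip u)^p.
\end{equation}
Doubling gives the Lebesgue differentiation theorem for $\m$. It also implies that, if $x$ is a density point of a set $A$, then
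\begin{equation}\label{porous}
\dist(y,A)=o(d(x,y))\quad\text{as }y\to x.
\end{equation}
At such a point $x\in A$ we therefore have $\lip u(x)=\lip(u|_A)(x)$ for every Lipschitz $u$.

We write $S_r$ for the open $r$-neighborhood of a set $S\subset X$.

\begin{lem}\label{coarse}
Let $X$ be a PI space and let $\sigma>0$. There is $C=C(X,p,\sigma)$ such that, for all small $r$ and all Borel sets $S\subset X$,
\[
\iota\Big(\sigma r^p\int_X(\lip u)^p-\int_S|u|^p\Big)\le C\int_{S_r}\frac{d\m(x)}{\m(B(x,r))}.
\]
\end{lem}

\begin{proof}
Put $t=\beta r$ with $0<\beta\le1$, and let $x_1,\dots,x_k$ be a maximal $t$-separated subset of $S$. The balls $B(x_i,t)$ cover $S$, and the balls $B(x_i,\kappa t)$ have bounded overlap. If $u$ has mean zero on every $B(x_i,t)$, then \eqref{poin} gives $\int_S|u|^p\le C\beta^pr^p\int_X(\lip u)^p$. Fix $\beta$ with $C\beta^p\le\sigma$. By Proposition \ref{forms}(iii), the index is at most $k$. The balls $B(x_i,t/2)$ are disjoint and lie in $S_r$. By doubling, each contributes at least a fixed positive amount to the integral on the right.
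\end{proof}

Let $\BM_n$ be the Banach--Mazur compactum of isometry classes of $n$-dimensional normed spaces. A map is $L$-bi-Lipschitz if it changes distances by factors in $[L^{-1},L]$. Two normed spaces are \emph{$L$-close} if there is a linear $L$-bi-Lipschitz bijection between them. We always represent an element of $\BM_n$ by a norm $F$ on $\R^n$ whose unit ball has Lebesgue measure $\omega_n$. The Hausdorff measure $\HH^n$ of $(\R^n,F)$ is then Lebesgue measure, which we denote by $|\cdot|$.

A Borel set $R\subset X$ is $n$-rectifiable if countably many Lipschitz images of subsets of $\R^n$ cover $\HH^n$-almost all of it. If moreover $\HH^n(R)<\infty$, then the results of Kirchheim \cite{K} give the following.
\begin{enumerate}
\item[(K1)] $\HH^n(R\cap B(x,r))\sim\omega_nr^n$ as $r\to0$, for $\HH^n$-almost every $x\in R$.
\item[(K2)] Metric differentiation defines, almost everywhere on $R$, a measurable map $x\mapsto T_xX\in\BM_n$. For every $L>1$, almost all of $R$ is covered by countably many disjoint compact sets $A$, each $L$-bi-Lipschitz to a subset of a normed space which is $L$-close to $T_xX$ for almost every $x\in A$.
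\end{enumerate}

\begin{defn}
A PI space $X$ is \emph{$n$-admissible} if it has an $n$-rectifiable Borel subset $R=R_X$ such that
\begin{enumerate}
\item[(A1)] $\HH^n(R)<\infty$ and $\m|_R=\theta\,\HH^n|_R$ with $0<\theta<\infty$;
\item[(A2)] $\displaystyle\lim_{r\to0}\int_X\frac{\omega_nr^n}{\m(B(x,r))}\,d\m(x)=\HH^n(R)$.
\end{enumerate}
We write $\nu_X$ for the image of $\HH^n|_R$ under $x\mapsto T_xX$, and we put
\[
\overline W(X)=\limsup_{r\to0}r^nI_X(r),\qquad\underline W(X)=\liminf_{r\to0}r^nI_X(r).
\]
When these agree, their common value is denoted by $W(X)$.
\end{defn}

Condition (A2) is the criterion of \cite{AHT}. Together with Lemma \ref{coarse} it shows that $\overline W(X)<\infty$.

Assume only (A1). The differentiation theorem for $\theta^{-1}1_R\in L^1(\m)$, combined with (K1), gives
\begin{equation}\label{dens}
\m(B(x,r))\sim\theta(x)\,\omega_nr^n\quad\text{for almost every }x\in R.
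\end{equation}
If (A2) also holds, then Fatou's lemma on a Borel set $\Sigma\subset R$ yields
\begin{equation}\label{tail}
\limsup_{r\to0}\int_{X\setminus\Sigma}\frac{\omega_nr^n}{\m(B(x,r))}\,d\m(x)\le\HH^n(R\setminus\Sigma).
\end{equation}

\section{The Monotonicity Inequality}

In this section $X$ and $Y$ are $n$-admissible and $1<L\le2$. We compare their counting functions when almost all of $R_X$ can be cut into measurable pieces and placed inside $R_Y$ with small distortion.

\begin{defn}
An \emph{$L$-patch} consists of a norm $F$ on $\R^n$, compact sets $A\subset R_X$, $A'\subset R_Y$ and $E\subset\R^n$, and $L$-bi-Lipschitz bijections $\varphi:A\to(E,F)$ and $\psi:A'\to(E,F)$. We write $X\prec_LY$ if for every $\delta>0$ there are finitely many $L$-patches such that the sets $A_j$ are disjoint, the sets $A_j'$ are disjoint, and $\HH^n(R_X\setminus\bigcup_jA_j)<\delta$.
\end{defn}

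The analytic part of the paper is the next proposition. Its proof occupies Section \ref{construction}.

\begin{prop}\label{transplant}
Assume that $X\prec_LY$, and let $\delta>0$. There is a compact set $\Sigma\subset R_X$ with $\HH^n(R_X\setminus\Sigma)<\delta$ which has the following property. For every $\eps>0$ and all sufficiently small $r$, there is a linear map $T:\Lip(X)\to\Lip(Y)$ such that, for all $u$,
\begin{align*}
r^p\int_Y(\lip Tu)^p&\le L^{2n+2+2p}\,r^p\int_X(\lip u)^p+\eps\|u\|_r^p,\\
\int_Y|Tu|^p&\ge L^{-2n-2}\int_{\Sigma_r}|u|^p-\eps\|u\|_r^p.
\end{align*}
\end{prop}

From now on put $a=2+(4n+5)/p$.

\begin{prop}\label{mono}
If $X\prec_LY$, then $\overline W(X)\le L^{an}\,\overline W(Y)$ and $\underline W(X)\le L^{an}\,\underline W(Y)$.
\end{prop}

\begin{proof}
Put $\sigma=(1-L^{-1})/2$ and $\eps=\sigma L^{-2n-2}/8$. Fix $\delta>0$, take $\Sigma$ and $T$ from Proposition \ref{transplant}, and put $r'=L^{-a}r$. For $u\in\Lip(X)$ write
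\[
\mathcal E=r^p\int_X(\lip u)^p,\qquad\mathcal M=\int_X|u|^p,\qquad q'(u)=\sigma\mathcal E-\int_{X\setminus\Sigma_r}|u|^p.
\]
Suppose that $q_{X,r}(u)<0$ and $q'(u)\ge0$. Then $\mathcal E<\mathcal M$ and $\int_{\Sigma_r}|u|^p\ge(1-\sigma)\mathcal M$. By the choice of $a$,
\begin{align*}
L^{2n+2}q_{Y,r'}(Tu)&\le L^{-1}\mathcal E-\int_{\Sigma_r}|u|^p+2L^{2n+2}\eps\,(\mathcal E+\mathcal M)\\
&\le\Big(L^{-1}-1+\sigma+\frac\sigma2\Big)\mathcal M<0.
\end{align*}
Thus $\{q_{X,r}<0\}\subset\{q_{Y,r'}\circ T<0\}\cup\{q'<0\}$, and Proposition \ref{forms} gives
\[
I_X(r)\le I_Y(L^{-a}r)+\iota(q').
\]
The $r$-neighborhood of $X\setminus\Sigma_r$ does not meet $\Sigma$. By Lemma \ref{coarse} and \eqref{tail},
\[
\limsup_{r\to0}r^n\iota(q')\le C\delta,
\]
where $C$ does not depend on $\delta$. Multiply the inequality for $I_X(r)$ by $r^n$, let $r\to0$, and then let $\delta\to0$.
\end{proof}

The relation $\prec$ can be checked on the measures $\nu_X$ and $\nu_Y$.

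\begin{lem}\label{pack}
Let $1<L^3\le2$. Let $P_1,\dots,P_k\subset\BM_n$ be disjoint Borel sets whose union carries $\nu_X$, and suppose that every element of $P_i$ is $L$-close to a norm $F_i$. If $\nu_Y(P_i)\ge L^{6n}\nu_X(P_i)$ for all $i$, then $X\prec_{L^3}Y$.
\end{lem}

\begin{proof}
Fix $i$. By (K2), almost all of $\{x\in R_X:T_xX\in P_i\}$ is a disjoint union of countably many compact sets, each $L^3$-bi-Lipschitz to a set $E_\alpha\subset(\R^n,F_i)$. The same construction in $Y$ gives sets $E'_\beta\subset(\R^n,F_i)$. We have
\[
\sum_\alpha|E_\alpha|\le L^{3n}\nu_X(P_i)\le L^{-3n}\nu_Y(P_i)\le\sum_\beta|E'_\beta|<\infty.
\]
Consider pairs consisting of a compact set of positive measure in some $E_\alpha$ and a translate of it in some $E'_\beta$. Each pair defines an $L^3$-patch. Choose a maximal family of pairs which are disjoint both in $\bigsqcup E_\alpha$ and in $\bigsqcup E'_\beta$. This family is countable.

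Any two sets of positive measure in $\R^n$ have translates which meet in positive measure. So, by maximality, the family exhausts one of the two disjoint unions up to a null set. The displayed inequality shows that it exhausts $\bigsqcup E_\alpha$ in either case. Now keep a large enough finite subfamily for each $i$.
\end{proof}

\section{The Weyl Law for Unions of Cubes}\label{cubes}

A \emph{model} is a finite disjoint union $\QQ$ of closed cubes $Q_i\subset(\R^n,F_i)$, with Lebesgue measure. Points in different cubes are placed at a large fixed distance. A model is $n$-admissible, with $R=\QQ$ and $\nu_\QQ=\sum_i|Q_i|\delta_{F_i}$. We write $t\QQ$ for the model obtained by dilating every cube by $t$.

\begin{lem}[Compare \cite{G}, Section 3.4]\label{model}
For every model the limit $W(\QQ)$ exists. Moreover $W(t\QQ)=t^nW(\QQ)$, and $W(\QQ)\ge c\sum_i|Q_i|$ with $c=c(n,p)>0$.
\end{lem}

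\begin{proof}
Divide each $Q_i$ into $k^n$ equal cubes, labeled by $\alpha\in\{1,\dots,k\}^n$. The cubes with a given label $\alpha$ form a copy of $k^{-1}\QQ$. Let $u_\alpha\in\Lip(\QQ)$ be the rescaled restriction of $u$ to this copy. Then
\[
q_{\QQ,r/k}(u)=k^{-n}\sum_\alpha q_{\QQ,r}(u_\alpha),
\]
so $I_\QQ(r/k)\le k^nI_\QQ(r)$ by Proposition \ref{forms}. Fix $r_1>0$. For $r<r_1$ and $k=\lceil r_1/r\rceil$ we obtain
\[
r^nI_\QQ(r)\le r^nI_\QQ(r_1/k)\le(r_1+r)^nI_\QQ(r_1).
\]
Hence $\overline W(\QQ)\le r_1^nI_\QQ(r_1)$ for every $r_1$, and so $\overline W(\QQ)\le\underline W(\QQ)$. The scaling law follows from $I_{t\QQ}(r)=I_\QQ(r/t)$.

For the lower bound put $t=2^{2+n/p}r$. A maximal packing shows that $Q_i$ contains at least $(|Q_i|-o(1))/(\omega_n(2t)^n)$ disjoint open $F_i$-balls of radius $t$. On such a ball, with center $z_0$, the function $u(z)=(t-F_i(z-z_0))_+$ satisfies
\[
q_{\QQ,r}(u)\le\omega_nt^nr^p-\omega_n(t/2)^{n+p}<0.
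\]
Apply Proposition \ref{forms}(iii) to the span of all these functions.
\end{proof}

Define $w(F)$ to be $W$ of the unit cube in $(\R^n,F)$, and put $b=3an+6n$. If $F$ and $F'$ are $L$-close and $1<L^3\le2$, then Lemma \ref{pack} and Proposition \ref{mono}, applied to cubes of sides $1$ and $L^6$, give $w(F)\le L^bw(F')$. So $w$ is a well-defined, positive, continuous function on $\BM_n$. By Proposition \ref{forms},
\begin{equation}\label{sum}
W(\QQ)\le\sum_i|Q_i|\,w(F_i).
\end{equation}
Equality holds for the cohomological index, and also when $\QQ$ is a single cube.

\section{The Weyl Law on Admissible Spaces}

\begin{theorem}\label{main}
Let $X$ be $n$-admissible. Then $W(X)=\lim_{\lambda\to\infty}\lambda^{-n/p}\NN_X(\lambda)$ exists and depends on $X$ only through $\nu_X$. It satisfies
\[
c\,\HH^n(R_X)\le W(X)\le\int_{\BM_n}w\,d\nu_X.
\]
The second inequality is an equality for the cohomological index. For the genus it is an equality if $\nu_X$ is concentrated at one point.
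\end{theorem}

\begin{proof}
By Lemma \ref{count} we may work with $I_X$. If $\HH^n(R_X)=0$, then $W(X)=0$ by Lemma \ref{coarse} and (A2). So assume that $\HH^n(R_X)>0$.

Let $1<L^3\le2$. By compactness of $\BM_n$, the measure $\nu_X$ is carried by finitely many disjoint Borel sets $P_i$ of positive measure such that any two elements of $P_i$ are $L$-close. Pick $F_i\in P_i$, and let $\QQ$ be the model with norms $F_i$ and volumes $|Q_i|=\nu_X(P_i)$. Lemma \ref{pack} gives
\[
L^{-6}\QQ\prec_{L^3}X\prec_{L^3}L^6\QQ.
\]
By Proposition \ref{mono} and Lemma \ref{model},
\begin{equation}\label{squeeze}
L^{-b}W(\QQ)\le\underline W(X)\le\overline W(X)\le L^bW(\QQ).
\end{equation}
In particular $\overline W(X)\le L^{2b}\,\underline W(X)$. Letting $L\to1$ shows that $W(X)$ exists.

The models were built from $\nu_X$ alone, so \eqref{squeeze} shows that $\nu_X$ determines $W(X)$. As $L\to1$, the sums $\sum_i|Q_i|w(F_i)$ tend to $\int w\,d\nu_X$. The remaining claims now follow from \eqref{squeeze}, \eqref{sum} and the lower bound in Lemma \ref{model}.
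\end{proof}

\begin{proof}[Proof of Theorem B]
The manifold is bi-Lipschitz to a closed Riemannian manifold, with comparable measure. So it is a PI space, and $\m(B(x,r))\ge c'r^n$ for small $r$, uniformly in $x$. Condition (A1) holds with $R=M$, and (A2) follows from \eqref{dens} by dominated convergence. The tangent norm at $x$ is the given Finsler norm, so $\nu_M$ does not involve $\m$. Apply Theorem \ref{main}.
\end{proof}

\section{The Weyl Law on $\CD(K,N)$ Spaces}

Let $X$ be as in Theorem A. For non-integer $N$, let $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$. We use three known consequences of the curvature-dimension condition.
\begin{enumerate}
\item[(C1)] By the Bishop--Gromov inequality \cite{St}, $\m$ is doubling, $\m(B(x,r))\ge c'r^N$ for small $r$ uniformly in $x$, and
\[
\theta(x)=\lim_{r\to0}\frac{\m(B(x,r))}{\omega_Nr^N}\in(0,\infty]
\]
exists at every point.
\item[(C2)] $X$ is a PI space \cite{Ra}.
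\item[(C3)] For every $\eps>0$ the following holds when $\rho$ is small. If $A\subset\overline B(x,\rho)$ is compact and $0<t<1$, then the set of points $\gamma(t)$, where $\gamma:[0,1]\to X$ is a geodesic from $x$ to $A$, has measure at least $(1-\eps)t^N\m(A)$. This is the Brunn--Minkowski inequality of \cite{St}, with one of the two sets shrunk to a point.
\end{enumerate}

Put $R=\{\theta<\infty\}$. The usual comparison of a measure with Hausdorff measure through its upper density \cite[Theorem 2.4.3]{AT} gives
\begin{equation}\label{haus}
\HH^N\le C\m,\qquad\HH^N(X\setminus R)=0,\qquad\m|_R\ll\HH^N.
\end{equation}

When $\m(X\setminus R)=0$, the next proposition is a theorem of Li \cite{Li}, which holds under the weaker measure contraction property. It was proved earlier for spaces with unique tangents by Magnabosco, Mondino and Rossi \cite{MMR}. We include a proof because we allow $X\setminus R$ to have positive measure.

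\begin{prop}\label{rect}
If $\m(R)>0$, then $N$ is an integer and $R$ is $N$-rectifiable.
\end{prop}

\begin{proof}
By Cheeger's theorem \cite{C}, almost all of $X$ is covered by countably many charts $(U,\phi)$. Here $U$ is Borel, $\phi:X\to\R^k$ is Lipschitz, and for every $f\in\Lip(X)$ and almost every $x\in U$ there is a unique $Df(x)\in\R^k$ with
\[
f(z)-f(x)=Df(x)\cdot(\phi(z)-\phi(x))+o(d(x,z)).
\]
Uniqueness for $f=0$ says that $\xi\mapsto\lip(\xi\cdot\phi)(x)$ is a norm for almost every $x\in U$. After subdividing $U$, we may assume that this norm is at least $|\xi|/J$ for a constant $J$. Then $|Df|\le J$ almost everywhere on $U$ whenever $f$ is $1$-Lipschitz.

Let $\mathcal D_j$ be the closed set of pairs $(x,y)$ such that
\[
d(x,y)-d(z,y)\le J|\phi(z)-\phi(x)|+\tfrac12d(x,z)\quad\text{for all }z\in B(x,1/j).
\]
These sets increase with $j$. For each $y$, differentiating $d(\cdot,y)$ shows that $(x,y)\in\bigcup_j\mathcal D_j$ for almost every $x\in U$. By Fubini's theorem, almost every $x\in U\cap R$ has $(x,y)\in\bigcup_j\mathcal D_j$ for almost every $y$. Fix such an $x$, and put
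\[
\Gamma=\{z:|\phi(z)-\phi(x)|\ge d(x,z)/(2J)\}.
\]

We claim that $\Gamma$ has density one at $x$. Given $\eps>0$, choose $\rho$ so small that (C3) holds and $\m(B(x,\rho))>(1-\eps)\theta(x)\omega_N\rho^N$. For large $j$, the compact set
\[
A=\{y\in\overline B(x,\rho):(x,y)\in\mathcal D_j\}
\]
also has measure greater than $(1-\eps)\theta(x)\omega_N\rho^N$. Suppose that $t\rho<1/j$, and let $z=\gamma(t)$ for a geodesic $\gamma$ from $x$ to $y\in A$. Then $d(x,y)-d(z,y)=d(x,z)$, so $z\in\Gamma$. By (C3),
\[
\m(\Gamma\cap\overline B(x,t\rho))\ge(1-\eps)^2\theta(x)\omega_N(t\rho)^N.
\]
Letting $t\to0$ and then $\eps\to0$ proves the claim.

Since $\phi$ is Lipschitz, \eqref{porous} now gives
\[
\liminf_{z\to x}\frac{|\phi(z)-\phi(x)|}{d(x,z)}\ge\frac1{2J}.
\]
Sort the points $x$ by a radius $1/j$ within which this quotient is at least $1/(4J)$, and cut the resulting sets into pieces of diameter less than $1/j$. This covers almost all of $U\cap R$ by countably many Borel sets on which $\phi$ is bi-Lipschitz.

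Consider a piece of positive measure. By \eqref{haus}, its image in $\R^k$ has positive and finite $\HH^N$ measure. De Philippis, Marchese and Rindler \cite{DMR} proved that $\phi_*(\m|_U)$ is absolutely continuous with respect to Lebesgue measure, so the image also has positive Lebesgue measure. Therefore $k=N$. The uncovered part of $R$ is $\HH^N$-null by \eqref{haus}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (C1) and dominated convergence,
\begin{equation}\label{dom}
\lim_{r\to0}\int_X\frac{\omega_Nr^N}{\m(B(x,r))}\,d\m(x)=\int_R\frac{d\m}\theta.
\end{equation}
By \eqref{haus}, $\HH^N(X)=0$ if and only if $\m(R)=0$. In that case Lemma \ref{coarse}, with $S=X$ and $\sigma=1$, gives $r^NI_X(r)\to0$. So $W(X)=0$.

Otherwise Proposition \ref{rect} and \eqref{haus} show that $R$ is rectifiable and satisfies (A1) with $n=N$. By \eqref{dens}, the density in (A1) agrees almost everywhere with the function $\theta$ of (C1). So the right side of \eqref{dom} equals $\HH^N(R)$, which is (A2). Since $\HH^N(X\setminus R)=0$, all the conclusions follow from Theorem \ref{main}.
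\end{proof}

\section{Construction of the Linear Map}\label{construction}

It remains to prove Proposition \ref{transplant}. On each patch we move $u$ to $\R^n$, mollify it at a scale much smaller than $r$, move it to $Y$, and cut it off at a scale much larger than $r$. We write $\m$ and $\m'$ for the measures of $X$ and $Y$.

\subsection*{Choice of the set $\Sigma$}

Take finitely many disjoint $L$-patches with $\HH^n(R_X\setminus\bigcup A_j)<\delta$. By subdividing them and passing to compact subsets, we can keep this inequality and arrange that the densities in (A1) are within a factor $L$ of constants $\theta_j$ on $A_j$ and $\theta'_j$ on $A'_j$. Then
\begin{equation}\label{jac}
\parbox{0.82\textwidth}{the measures $\theta_j^{-1}(\varphi_j)_*(\m|_{A_j})$ and $(\theta'_j)^{-1}(\psi_j)_*(\m'|_{A'_j})$ lie between $L^{-n-1}$ and $L^{n+1}$ times Lebesgue measure on $E_j$.}
\end{equation}
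In particular, a ball of radius $t$ meets $A_j$ or $A_j'$ in measure at most $Ct^n$.

By the density theorem and Egorov's theorem, there are compact sets $G_j\subset E_j$ with two properties. First, $\Sigma=\bigcup_j\varphi_j^{-1}(G_j)$ satisfies $\HH^n(R_X\setminus\Sigma)<\delta$. Second, with $x=\varphi_j^{-1}(z)$ and $y=\psi_j^{-1}(z)$,
\begin{equation}\label{unif}
\frac{|B_{F_j}(z,t)\setminus E_j|}{t^n}+\frac{\m(B(x,t)\setminus A_j)}{\m(B(x,t))}+\frac{\m'(B(y,t)\setminus A'_j)}{t^n}\longrightarrow0
\end{equation}
as $t\to0$, uniformly for $z\in G_j$.

We now work on one patch and omit the index $j$. Fix $0<\eta\le1/4$, and put $s=\eta r$ and $\ell=r/\eta$. Constants $C$ may depend on the patches, but not on $u$, $r$ or $\eta$. Constants $C_\eta$ may also depend on $\eta$. The symbol $o(1)$ denotes a quantity which tends to zero as $r\to0$ with $\eta$ fixed, uniformly in $u$ and in the points considered.

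Given $u\in\Lip(X)$, let $f=u\circ\varphi^{-1}$ and $g=(\lip u)\circ\varphi^{-1}$ on $E$, and extend both functions by zero to $\R^n$. Put
\[
\rho_s(z)=\frac{n+1}{\omega_ns^n}\Big(1-\frac{F(z)}s\Big)_+,\qquad v=\rho_s*f.
\]
The kernel $\rho_s$ has integral one. The function $v$ is $C^1$ and depends linearly on $u$. It satisfies $\|v\|_{L^p}\le\|f\|_{L^p}\le C\|u\|_r$ and
\begin{equation}\label{crude}
|v(z)|^p+r^pF^*(dv(z))^p\le C_\eta\,r^{-n}\int_{B_F(z,s)}|f|^p.
\end{equation}

\subsection*{The gradient of $v$}

The function $f$ need not be a Sobolev function on $\R^n$. We get around this by Lipschitz truncation, a technique going back to Acerbi and Fusco \cite{AF}. The truncation enters only the estimate, so the map $u\mapsto v$ stays linear. Let $Z=\{z:\dist_F(z,G)<5n\ell\}$.

\begin{lem}\label{grad}
We have $r\|F^*(dv)\|_{L^p(Z)}\le Lr\|g\|_{L^p}+o(1)\|u\|_r$.
\end{lem}

\begin{proof}
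For $z\in Z$, choose measurably a point $z_0\in G$ with $F(z-z_0)<5n\ell$. Put $\Delta=B_F(z,s)$ and $B=B(\varphi^{-1}(z_0),12n\ell)$. Then $\Delta\subset B_F(z_0,6n\ell)$ and $\varphi^{-1}(E\cap\Delta)\subset B$. Define $e=e(z)\ge0$ by
\[
e^p=r^{-n}\int_{\kappa B}\big(|u|^p+r^p(\lip u)^p\big)\,d\m.
\]
The points $z$ for which $\kappa B$ contains a given point of $X$ form a set of diameter at most $C\ell$. So $\|e\|_{L^p(Z)}\le C_\eta\|u\|_r$ by Fubini's theorem. It therefore suffices to prove
\begin{equation}\label{point}
rF^*(dv(z))\le Lr\,(\rho_s*g)(z)+o(1)\,e(z).
\end{equation}
If $e=0$, this follows from \eqref{crude}. So assume that $e>0$.

Take $h$ on $B$ as in \eqref{haj}. For $\Lambda\ge1$ put
\[
H=\{x\in B:h(x)\le\Lambda e/r\},\qquad D=\Delta\cap\varphi(A\cap H).
\]
Chebyshev's inequality gives $\m(B\setminus H)\le C\Lambda^{-p}r^n$. By \eqref{jac} and \eqref{unif},
\[
\tau:=s^{-n}|\Delta\setminus D|\le C_\eta\Lambda^{-p}+o(1).
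\]
We take $\Lambda$ so large and $r$ so small that $|D|\ge|\Delta|/2$.

The function $f|_D$ is $(4\Lambda e/r)$-Lipschitz. Extend it to a function $\hat f$ on $(\R^n,F)$ with the same constant. At almost every point of $D$ we have
\[
F^*(d\hat f)=\lip(f|_D)\le Lg,
\]
and hence
\[
rF^*\big(d(\rho_s*\hat f)(z)\big)\le Lr\,(\rho_s*g)(z)+C\Lambda\tau e.
\]
Since $\int_\Delta|f|^p\le Cr^ne^p$, some point of $D$ has $|f|\le C_\eta e$. Thus $|\hat f|\le C_\eta\Lambda e$ on $\Delta$. As $f=\hat f$ on $D$, H\"older's inequality gives
\begin{align*}
rF^*\big(d(\rho_s*(f-\hat f))(z)\big)&\le Crs^{-n-1}\int_{\Delta\setminus D}(|f|+|\hat f|)\\
&\le C_\eta(\tau^{1-1/p}+\Lambda\tau)\,e.
\end{align*}
Because $p>1$, the factor $\tau^{1-1/p}+\Lambda\tau$ becomes arbitrarily small if we first take $\Lambda$ large and then $r$ small. This proves \eqref{point}.
\end{proof}

\subsection*{The mass of $v$}

Let $U$ be the $r$-neighborhood of $\varphi^{-1}(G)$ in $X$, and let $E_0=\{z\in E:\dist_F(z,G)<2r\}$. Note that $\varphi(U\cap A)\subset E_0$.

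\begin{lem}\label{mass}
Both $\|u\|_{L^p(U\setminus A)}$ and $\|f-v\|_{L^p(E_0)}$ are at most $(C\eta+o(1))\|u\|_r$.
\end{lem}

\begin{proof}
Cover $U$ by the balls $B_i$ of radius $s$ centered at a maximal $s$-separated subset of $U$. Each $B_i$ lies in a ball of radius $2r$ centered on $\varphi^{-1}(G)$, whose measure is at most $C_\eta\m(B_i)$. So $\m(B_i\setminus A)=o(1)\m(B_i)$ by \eqref{unif}. Using \eqref{poin}, we get
\begin{align*}
\int_{B_i\setminus A}|u|^p&\le2^p\int_{B_i}|u-u_{B_i}|^p+2^p\m(B_i\setminus A)|u_{B_i}|^p\\
&\le Cs^p\int_{\kappa B_i}(\lip u)^p+o(1)\int_{B_i}|u|^p.
\end{align*}
The balls $\kappa B_i$ have bounded overlap, so summing over $i$ gives the first bound.

For $z\in E_0$ we have
\[
f(z)-v(z)=\int_E\rho_s(z-z')(f(z)-f(z'))\,dz'+f(z)\int_{\R^n\setminus E}\rho_s(z-z')\,dz'.
\]
The last term is $o(1)|f(z)|$ by \eqref{unif}. By Jensen's inequality and \eqref{jac}, the $p$-th power of the $L^p$ norm of the first term is at most
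\[
Cs^{-n}\iint_{\{x,x'\in A:\ d(x,x')<2s\}}|u(x)-u(x')|^p\,d\m\,d\m.
\]
Now let the balls $B_i$ of radius $s$ be centered at a maximal $s$-separated subset of $A$. Every pair in this integral lies in some $A\cap3B_i$, and $\m(A\cap3B_i)\le Cs^n$. So the expression is at most
\[
C\sum_i\int_{3B_i}|u-u_{3B_i}|^p\le Cs^p\int_X(\lip u)^p.
\]
This gives the second bound.
\end{proof}

\subsection*{Passing to $Y$}

\begin{proof}[Proof of Proposition \ref{transplant}]
Extend $\psi$ to a $2n$-Lipschitz map $\Psi:Y\to(\R^n,F)$, by extending its coordinates in an Auerbach basis. Put $G'=\psi^{-1}(G)$ and
\[
U'=\{y:\dist(y,G')\le2\ell\},\qquad\zeta=\min\big\{1,(2-\dist(\cdot,G')/\ell)_+\big\}.
\]
Then $\Psi(U')\subset Z$. Define
\[
\tilde u=(\theta/\theta')^{1/p}\,\zeta\cdot(v\circ\Psi).
\]
This is a Lipschitz function supported in $U'$, and it depends linearly on $u$.

We first show that $U'\setminus A'$ is negligible. For fixed $z'\in\R^n$, the set $\{y\in U':F(\Psi(y)-z')<s\}$ lies in a ball of radius $C\ell$ centered on $G'$. Indeed, each of its points is within $2\ell$ of some $y_0\in G'$ with $F(\psi(y_0)-z')<5n\ell$, and $\psi$ is bi-Lipschitz. By \eqref{unif}, the part of this set outside $A'$ has measure $o(1)r^n$. So \eqref{crude} and Fubini's theorem give
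\begin{equation}\label{off}
\int_{U'\setminus A'}\big(|v\circ\Psi|^p+r^p(\lip(v\circ\Psi))^p\big)\,d\m'\le o(1)\|u\|_r^p.
\end{equation}

By \eqref{porous}, we have $\lip(v\circ\Psi)\le LF^*(dv)\circ\psi$ almost everywhere on $A'$. Also $r\lip\zeta\le\eta$. Combining these facts with \eqref{off}, \eqref{jac} and Lemma \ref{grad}, we find
\begin{align*}
r\|\lip\tilde u\|_{L^p(Y)}&\le(\theta L^{n+1})^{1/p}Lr\|F^*(dv)\|_{L^p(Z)}+(C\eta+o(1))\|u\|_r\\
&\le L^{2+(2n+2)/p}\,r\|\lip u\|_{L^p(A)}+(C\eta+o(1))\|u\|_r.
\end{align*}
Since $4r\le\ell$, we have $\zeta=1$ on $\psi^{-1}(E_0)$. So \eqref{jac} and Lemma \ref{mass} give
\begin{align*}
\|\tilde u\|_{L^p(Y)}&\ge(\theta L^{-n-1})^{1/p}\|v\|_{L^p(E_0)}\\
&\ge L^{-(2n+2)/p}\|u\|_{L^p(U)}-(C\eta+o(1))\|u\|_r.
\end{align*}

Finally, restore the index $j$ and put $Tu=\sum_j\tilde u_j$. The compact sets $A'_j$ are disjoint, so the closed sets $U'_j$ are disjoint for small $r$. The sets $A_j$ are also disjoint, and $\bigcup_jU_j=\Sigma_r$. Raise the last two estimates to the power $p$ and sum over the finitely many $j$. This gives the two inequalities of the proposition with $C\eta+o(1)$ in place of $\eps$. Choosing first $\eta$ and then $r$ small completes the proof.
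\end{proof}

\end{document}
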